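\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\LG}{\mathfrak g}
\newcommand{\lt}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Tr}{\mathrm{Tr}}
\renewcommand{\Re}{\mathrm{Re}}

\begin{document}
\title[Lower bounds for compact extensions]{Uniform and generic lower bounds on the rate of mixing for compact extensions of expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an analytic expanding Markov map of the interval be extended by a compact connected Lie group of dimension $d$ and rank $r$. Naud found analytic observables whose correlations decay no faster than the powers of $e^{\gamma P(2\varphi)}$, where $\gamma=(d+2)/2r$ can be arbitrarily large. For every analytic skew function we prove a lower bound that is uniform in the group. For the measure of maximal entropy it gives the exponent $1+1/d$. We also replace $\gamma P(2\varphi)$ by $\frac12P((1+2\gamma)\varphi)$. Our bounds are strictly better unless the group is a torus and $\varphi$ is cohomologous to a constant. Finally, for every group, we come within any $\epsilon$ of the conjectured exponent $1/2$ on residual sets of analytic skew functions.
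\end{abstract}
\maketitle

\section{Introduction}

Compact group extensions of expanding maps are partially hyperbolic systems whose mixing can be studied quantitatively, because harmonic analysis on the fibre splits the dynamics into a family of transfer operators. Let $T$ be an expanding map of $I=[0,1]$ and $\G$ a non-trivial compact connected Lie group. A skew function $\tau:I\to\G$ defines the extension
$$\widehat T(x,g)=(Tx,\tau(x)g).$$
It preserves the product $\widehat\mu$ of an equilibrium measure $\mu_\varphi$ with Haar measure. For a real observable $F$ we study
$$C_F(n)=\int (F\circ\widehat T^n)F\,d\widehat\mu-\Big(\int F\,d\widehat\mu\Big)^2 .$$
Call a real number $E$ \emph{admissible} if, for every $\epsilon>0$, there is an infinite dimensional space of real valued analytic observables whose non-zero elements all satisfy
$$\limsup_{n\to\infty}|C_F(n)|^{1/n}\geq e^{E-\epsilon}.$$

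Dolgopyat \cite{Dol} proved exponential mixing for generic $\tau$, and explicit spectral upper bounds are due to Tsujii, Faure and Arnoldi \cite{Tsu,Fau,Arn}. In the opposite direction, the main theorem of Naud \cite{N1} states that for analytic data
\begin{equation}\label{naud}
\gamma(\G)P(2\varphi)\ \text{ is admissible, where }\ \gamma(\G)=\frac{d+2}{2r}.
\end{equation}
Here $P$ is the topological pressure, $d=\dim\G$ and $r=\mathrm{rank}\,\G$. The expected optimal value is $\frac12P(2\varphi)$, see \cite[Conjecture 2.2]{N1} and \cite{FW}. For circle extensions of certain Anosov maps, Naud \cite{N2} later reached this value up to $\epsilon$, with positive probability in an ensemble of random trigonometric polynomials. We know of no earlier improvement of \eqref{naud} valid for all $\tau$. The bound \eqref{naud} degenerates for large groups: for instance $\gamma(SU_n)\sim n/2$.

\medskip
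Our assumptions are those of \cite{N1}. The interval $I$ is a union of $k\geq2$ closed intervals $I_i$ with disjoint interiors. Each branch $T_i:I_i\to I$ is an analytic bijection with $|T_i'|>1$. The map $\tau$ is analytic on $I$. The potential $\varphi$ is analytic (it is enough that it be so on each $I_i$) and $P(\varphi)=0$. Let $d_0$ be the dimension of the centre of $\G$, and put
$$\underline\varphi=\inf_{\mu\ T\text{-invariant}}\int\varphi\,d\mu,\qquad
\Lambda=-P(\varphi-\log|T'|)\geq\min\log|T'|>0 .$$

\begin{thm}\label{main}
For every analytic skew function $\tau$, the following numbers are admissible.
\begin{enumerate}
\item[(a)] $\big(1+\frac1d\big)\underline\varphi$.
\item[(b)] $\frac12P\big((1+2\gamma(\G))\varphi\big)$ and, if $d_0\geq1$, also $\frac12P\big((2+\frac2{d_0})\varphi\big)$.
\item[(c)] $\frac12P(2\varphi)\Big(1-\frac{2|P(2\varphi)|}{d_0\Lambda}\Big)^{-1}$, provided that $2|P(2\varphi)|<d_0\Lambda$.
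\end{enumerate}
\end{thm}

To state the generic result, fix an $\mathrm{Ad}$-invariant Euclidean norm on the Lie algebra $\LG$. Choose $a_0>0$ such that $\exp$ is a diffeomorphism on the ball of radius $2a_0$. Write $\Omega_\eta=\{z\in\C:\dist(z,I)<\eta\}$. Let $\B_\eta$ be the set of holomorphic maps $\sigma:\Omega_\eta\to\LG\otimes\C$ with $\sigma(I)\subset\LG$ and $\|\sigma\|_\eta:=\sup|\sigma|<a_0$. This is an open ball in a real Banach space.

\begin{thm}\label{gen}
For every $\epsilon>0$ there is $\eta_0=\eta_0(\epsilon,T,\varphi,\G)>0$ with the following property. Let $\tau_0:I\to\G$ be analytic and let $0<\eta\leq\eta_0$. Then for all $\sigma$ in a dense $G_\delta$ subset of $\B_\eta$, the number
$$\tfrac12P(2\varphi)-\epsilon$$
is admissible for the skew function $\tau_0\exp\sigma$.
\end{thm}

\noindent{\bf Remarks.}
(1) By (a), the rate $e^{2\underline\varphi}$ is a lower bound for all groups at once. For the measure of maximal entropy, $\underline\varphi=P(2\varphi)=-\log k$. In that case $\gamma(\G)$ can be replaced by $1+1/d$, which is at most $4/3$ when $\G$ is non-abelian. For the SRB measure, (a) gives the rate $(\max|T'|)^{-1-1/d}$.

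(2) The function $s\mapsto P(s\varphi)$ is convex and vanishes at $s=1$. Hence
\begin{equation}\label{convex}
P((1+s)\varphi)\geq sP(2\varphi)\qquad(s\geq1),
\end{equation}
with strict inequality for $s>1$ unless $\varphi$ is cohomologous to a constant. So (b) contains \eqref{naud}. For the circle it replaces $\frac32P(2\varphi)$ by $\frac12P(4\varphi)$. We check in \S\ref{values} that Theorem \ref{main} is strictly stronger than \eqref{naud}, except for tori with $\varphi$ cohomologous to a constant. There we also discuss a value announced in \cite{N1} for $SU_2$.

(3) Fix $T$ and suppose $d_0\geq1$. The factor of $P(2\varphi)$ in (c) tends to $1/2$ as $P(2\varphi)\to0$. In this regime the conjectured exponent is reached asymptotically for every $\tau$.

(4) We do not prove that $\frac12P(2\varphi)$ is admissible for every $\tau$. Theorem \ref{gen} falls short of this in two ways: it is a generic statement, and $\eta_0$ depends on $\epsilon$. One should not expect more than $\frac12P(2\varphi)$. For $x\mapsto kx$ on the circle with Lebesgue measure, partially captive extensions by $U_1$ or $SU_2$ have spectral radius at most $k^{-1/2}+o(1)$ at high frequency \cite{Fau,Arn}.

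\medskip
The framework is Naud's: a trace formula is averaged over representations against the heat kernel. We add three arguments.
For (a), we evaluate the averaged trace at the neutral element, where periodic orbits are too sparse to imitate Haar measure. This is modelled on the elementary remark that a directed graph with no short closed walk has vanishing traces, which forces non-trivial eigenvalues.
For (b), we correlate the trace with its heaviest terms only, in the spirit of lower bounds for quadrature errors \cite{BCC,BDS}.
For Theorem \ref{gen}, we average over $\tau$, as was done for circle extensions in \cite{N2,Gos}. Here the average must be taken over a small ball, where the positivity used in \cite{N2} is lost. We replace it by separating orbits with polynomials.
Our eigenvalue bound uses shrinking complex neighbourhoods, as in \cite{GLZ}, and Hilbert--Schmidt norms of high powers, as in \cite{N3}.

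In \S2 we reduce both theorems to spectral statements. The a priori bounds are proved in \S3, and \S4 collects the heat kernel estimates. Arbitrary skew functions are treated in \S5 and generic ones in \S6.

\section{Reduction to twisted transfer operators}

Equip $\G$ with a bi-invariant metric of volume one. The letter $\pi$ runs over the classes of irreducible unitary representations. We write $V_\pi$ for the space, $d_\pi$ for the dimension, $\chi_\pi$ for the character and $\kappa_\pi$ for the Laplace eigenvalue. Put $|\pi|=(1+\kappa_\pi)^{1/2}$. Only finitely many $\pi$ satisfy $|\pi|\leq R$.

Interior endpoints of the $I_i$ are not periodic. Hence the set $\Per_n$ of fixed points of $T^n$ is in bijection, by itineraries, with the words of length $n$. For $x\in\Per_n$ put
$$g_x=\tau(T^{n-1}x)\cdots\tau(x),\qquad m_n(x)=\frac{e^{\varphi^{(n)}(x)}}{1-1/(T^n)'(x)},$$
where $\varphi^{(n)}$ is the Birkhoff sum. We have $m_n(x)\asymp e^{\varphi^{(n)}(x)}$. Bounded distortion \cite{PP} gives, for each $s>0$,
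\begin{equation}\label{press}
\sum_{x\in\Per_n}m_n(x)^s\asymp e^{nP(s\varphi)} .
\end{equation}
In particular $\sum_x m_n(x)\asymp1$.

Choose $h_0>0$ and $\theta<1$ so that $T_i^{-1}$ and $\varphi\circ T_i^{-1}$ are holomorphic near $\overline{\Omega}_{h_0}$, with $|(T_i^{-1})'|\leq\theta$ there. By Lemma \ref{ext} below, we may assume that every $\pi\circ\tau$ is bounded and holomorphic on $\Omega_{h_0}$. On the Bergman space of $V_\pi$-valued functions on $\Omega_{h_0}$, define
$$\lt_\pi f(z)=\sum_{i=1}^k e^{\varphi(T_i^{-1}z)}\,\pi(\tau(T_i^{-1}z))\,f(T_i^{-1}z).$$

We use the following classical fact \cite{Rue,BJ}. If $a$ is bounded and holomorphic on $\Omega$, and the holomorphic map $\psi$ sends $\Omega$ into a compact subset of itself, then $f\mapsto a\cdot f\circ\psi$ is trace class on the Bergman space. Its trace is $a(x)/(1-\psi'(x))$, where $x$ is the fixed point of $\psi$. Applying this to each matrix entry, we get
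\begin{equation}\label{trace}
W(n,\pi):=\sum_{x\in\Per_n}m_n(x)\chi_\pi(g_x)=\Tr(\lt_\pi^n)=\sum_j\lambda_j(\pi)^n .
\end{equation}
Here $\lambda_j(\pi)$ are the non-zero eigenvalues with algebraic multiplicity. By \eqref{trace} they do not depend on $h_0$, and
\begin{equation}\label{trivial}
|W(n,\pi)|\leq Cd_\pi .
\end{equation}
Hence the spectral radius $\rho(\pi)$ of $\lt_\pi$ is at most $1$. Set
$$\rho_\infty=\rho_\infty(\tau)=\limsup_{|\pi|\to\infty}\rho(\pi).$$
The two key results are as follows.

\begin{thm}\label{key}
Suppose that $\rho_\infty<\rho<1$, and put $\delta=\min\{1,2|\log\rho|/\Lambda\}$. Then
\begin{align}
\tfrac12P\Big(\big(1+\tfrac{d+2\delta}{r}\big)\varphi\Big)&\leq\log\rho,\label{k1}\\
\big(1+\tfrac{\delta}{d}\big)\underline\varphi&\leq\log\rho.\label{k2}
\end{align}
\end{thm}

\begin{thm}\label{keygen}
With the quantifiers of Theorem \ref{gen}, the inequality $\log\rho_\infty(\tau_0\exp\sigma)\geq\frac12P(2\varphi)-\epsilon$ holds on a dense $G_\delta$ subset of $\B_\eta$.
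\end{thm}

The passage from eigenvalues to correlations is that of \cite[\S2]{N1}. We recall it for completeness.

\begin{lem}\label{red}
Every real number $E\leq\log\rho_\infty$ is admissible.
\end{lem}

\begin{proof}
Fix $\epsilon>0$. Choose non-trivial representations $\pi_1,\pi_2,\dots$ and eigenfunctions $\lt_{\pi_j}f_j=\lambda_jf_j$ with $|\lambda_j|\geq e^{E-\epsilon}$. We may assume that for $i\neq j$, $\pi_i$ is equivalent neither to $\pi_j$ nor to its conjugate.

By the Ruelle--Perron--Frobenius theorem, $\mu_\varphi=h_\varphi\nu_\varphi$, where $h_\varphi>0$ is analytic and $\nu_\varphi$ is fixed by the dual of the untwisted operator. Pick $v_j\in V_{\pi_j}$ so that
$$\Phi_j(x,g)=h_\varphi(x)^{-1}\langle\pi_j(g^{-1})f_j(x),v_j\rangle$$
has a real part $F_j\not\equiv0$. The change of variable $g\mapsto\tau(x)^{-1}g$ gives
$$\int(F\circ\widehat T)\,\Phi_j\,d\widehat\mu=\lambda_j\int F\,\Phi_j\,d\widehat\mu$$
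for all bounded $F$. By Schur orthogonality, $\int F_j\,d\widehat\mu=0$, and $\int F_i\Phi_j\,d\widehat\mu=0$ for $i\neq j$. So the $F_j$ are linearly independent. For a finite real combination $F=\sum a_jF_j\neq0$ we obtain
$$C_F(n)=\sum_ja_j^2\,\Re\Big(\lambda_j^n\int F_j\Phi_j\,d\widehat\mu\Big).$$
By Dirichlet's principle, there is a sequence $n\to\infty$ along which $(\lambda_j/|\lambda_j|)^n\to1$ for each $j$ in the sum. Along it, eventually $C_F(n)\geq\frac12\sum a_j^2|\lambda_j|^n\int F_j^2\,d\widehat\mu$.
\end{proof}

Theorem \ref{gen} follows at once from Theorem \ref{keygen} and this lemma.

\begin{proof}[Proof of Theorem \ref{main}]
The numbers in the statement are non-positive, so we may assume $\rho_\infty<1$. We have $\int\varphi\,d\mu\leq0$ for every invariant $\mu$. Hence $\underline\varphi\leq0$ and $s\mapsto P(s\varphi)$ is non-increasing. So \eqref{k1} and \eqref{k2} remain true with $\delta=1$. Letting $\rho$ decrease to $\rho_\infty$ gives (a) and the first part of (b).

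If $d_0\geq1$, then $\G/[\G,\G]$ is a torus of dimension $d_0$. Its characters are representations of $\G$, so the projected skew function has a value of $\rho_\infty$ no larger than that of $\tau$. Applying \eqref{k1} to this torus gives
$$P\big((2+2\delta/d_0)\varphi\big)\leq2\log\rho\qquad(\rho_\infty<\rho<1).$$
This proves the second part of (b). Now write $\beta=|\log\rho|$. By \eqref{convex} and $\delta\leq2\beta/\Lambda$, the last inequality implies
$$2\beta\leq|P(2\varphi)|\Big(1+\frac{4\beta}{d_0\Lambda}\Big).$$
Solving for $\beta$ gives (c).
\end{proof}

\section{A priori bounds on representations and traces}

\begin{lem}\label{ext}
There are $h_0,K>0$ such that every $\pi\circ\tau$ extends holomorphically to $\Omega_{h_0}$, with
$$\|\pi(\tau(z))\|\leq\exp\big(K|\pi|\,\dist(z,I)\big).$$
Given $\tau_0$ and $\eta$, the same constants serve for all $\tau=\tau_0\exp\sigma$ with $\sigma\in\B_\eta$.
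\end{lem}

\begin{proof}
For an orthonormal basis $(X_i)$ of $\LG$, the positive operators $-\mathrm d\pi(X_i)^2$ add up to $\kappa_\pi$. Hence $\|\mathrm d\pi(Z)\|\leq2|\pi||Z|$ for $Z\in\LG\otimes\C$.

The analytic map $A=\tau'\tau^{-1}:I\to\LG$ is bounded and holomorphic on some $\Omega_{h_0}$. On this convex domain, the solution of $U'=\mathrm d\pi(A)U$ with $U(0)=\pi(\tau(0))$ extends $\pi\circ\tau$. It is unitary on $I$. Gronwall's inequality on the segment from $z$ to the nearest point $x\in I$ gives the bound.

For the last claim, take $h_0\leq\eta/2$. Cauchy's estimate gives $|\sigma(z)-\sigma(x)|\leq2a_0\eta^{-1}|z-x|$. Since $\mathrm d\pi(\sigma(x))$ is skew-Hermitian,
$$\|\exp\mathrm d\pi(\sigma(z))\|\leq\exp\|\mathrm d\pi(\sigma(z)-\sigma(x))\| .$$
Multiply this by the bound for $\tau_0$.
\end{proof}

\begin{propo}\label{schur}
There is $C=C(T,\varphi,h_0,K)$ such that for all $\pi$ and all integers $\ell\geq1$,
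$$\sum_j|\lambda_j(\pi)|^{2\ell}\leq Cd_\pi\big(1+|\pi|e^{-\ell\Lambda}\big).$$
\end{propo}

\begin{proof}
Put $h=h_0/|\pi|$. For a word $w$ of length $\ell$, let $T_w^{-1}$ be the corresponding inverse branch of $T^\ell$. Let $I_w=T_w^{-1}(I)$, and let $p_w$ be the supremum of $e^{\varphi^{(\ell)}\circ T_w^{-1}}$ on $I$. Bounded distortion gives
$$\sum_wp_w\leq C,\qquad\sum_wp_w|I_w|\leq Ce^{-\ell\Lambda}.$$

Write $\lt_\pi^\ell f(z)=\sum_wA_w(z)f(T_w^{-1}z)$. Let $z\in\Omega_h$ and let $x$ be the nearest point of $I$. After $i$ inverse branches, the images of $z$ and $x$ are within $\theta^ih$ of each other. Lemma \ref{ext} therefore gives $\|A_w(z)\|\leq Cp_w$.

Let $N_w\subset\Omega_h$ be the $h$-neighbourhood of $I_w$. It contains the disc of radius $(1-\theta)h$ centred at $T_w^{-1}z$. The Cauchy--Schwarz and mean value inequalities give, for $z\in\Omega_h$,
\begin{equation}\label{eval}
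\|\lt_\pi^\ell f(z)\|^2\leq C\sum_wp_w\|f(T_w^{-1}z)\|^2\leq C\int\|f\|^2d\omega,
\end{equation}
where $\omega=h^{-2}\sum_wp_w\mathrm{Leb}|_{N_w}$. The area of $N_w$ is at most $Ch(h+|I_w|)$. So $\omega$ has total mass at most $C(1+|\pi|e^{-\ell\Lambda})$.

Let $\mathcal E$ be a finite sum of generalized eigenspaces of $\lt_\pi$ for non-zero eigenvalues, with the $L^2(\omega)$ inner product. By \eqref{eval}, the map $f\mapsto\lt^\ell_\pi f(z)$ from $\mathcal E$ to $V_\pi$ has bounded norm. Its rank is at most $d_\pi$. So for an orthonormal basis $(f_i)$ of $\mathcal E$ we have $\sum_i\|\lt_\pi^\ell f_i(z)\|^2\leq Cd_\pi$. Integrating against $\omega$ gives
$$\|\lt^\ell_\pi|_{\mathcal E}\|_{HS}^2\leq Cd_\pi\big(1+|\pi|e^{-\ell\Lambda}\big).$$
By Schur's inequality, the left side dominates the sum of $|\lambda_j|^{2\ell}$ over the eigenvalues in $\mathcal E$. Since $\mathcal E$ is arbitrary, the proposition follows.
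\end{proof}

\begin{cor}\label{tb}
Let $0<\rho<1$ and $\delta=\min\{1,2|\log\rho|/\Lambda\}$. There is $C=C(\rho,T,\varphi,h_0,K)$ such that, whenever $\rho(\pi)\leq\rho$,
$$|W(n,\pi)|\leq Cd_\pi|\pi|^\delta\rho^n\qquad(n\geq1).$$
\end{cor}

\begin{proof}
For every $\ell\geq1$ we have
$$|W(n,\pi)|\leq Cd_\pi\rho^{n-2\ell}\big(1+|\pi|e^{-\ell\Lambda}\big).$$
This follows from Proposition \ref{schur} if $n\geq2\ell$, and from \eqref{trivial} otherwise. Take either $\ell=1$ or $\ell=1+\lfloor\Lambda^{-1}\log|\pi|\rfloor$.
\end{proof}

\section{Heat kernel estimates}

The heat kernel of $\G$ is $H_t=\sum_\pi d_\pi e^{-t\kappa_\pi}\chi_\pi$. Let $|g|$ be the distance from $g$ to the neutral element $e$. A bi-invariant metric has non-negative Ricci curvature, so the Li--Yau bounds \cite{LY} give, for $0<t\leq4$,
\begin{equation}\label{gauss}
C^{-1}t^{-d/2}e^{-|g|^2/3t}\leq H_t(g)\leq Ct^{-d/2}e^{-|g|^2/5t}.
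\end{equation}
We have $H_t(e)=\sum_\pi d_\pi^2e^{-t\kappa_\pi}$ and $|\pi|^s\leq C_st^{-s/2}e^{t\kappa_\pi/2}$. It follows that, for $s\geq0$ and $Q\geq1$,
\begin{equation}\label{weyl}
\sum_\pi d_\pi^2|\pi|^se^{-t\kappa_\pi}\leq C_st^{-(d+s)/2},\qquad\sum_{|\pi|\leq Q}d_\pi^2\leq CQ^d .
\end{equation}
Comparing the two sides of \eqref{gauss} also gives
\begin{equation}\label{square}
H_t(g)\leq Ct^{d/2}H_{4t}(g)^2\qquad(0<t\leq1).
\end{equation}

The next lemma is contained in the proof of \cite[Proposition 7.1]{N1}.

\begin{lem}\label{pos}
Let $K_t(a,b)=\sum_\pi e^{-t\kappa_\pi}\chi_\pi(a)\overline{\chi_\pi(b)}$. Then $K_t(a,b)>0$. Moreover there is $c_1>0$ such that $K_t(a,a)\geq c_1t^{-r/2}$ for all $a\in\G$ and $0<t\leq1$.
\end{lem}

\begin{proof}
The identity $\int\chi_\pi(agb^{-1}g^{-1})\,dg=\chi_\pi(a)\overline{\chi_\pi(b)}/d_\pi$ shows that
$$K_t(a,b)=\int H_t(agb^{-1}g^{-1})\,dg>0 .$$
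Take a maximal torus containing $a$. If $g$ lies within $\sqrt t$ of it, then $|aga^{-1}g^{-1}|\leq2\sqrt t$. These $g$ form a set of volume at least $ct^{(d-r)/2}$. The constant is independent of $a$, because maximal tori are conjugate. Now apply \eqref{gauss}.
\end{proof}

\section{Proof for arbitrary skew functions}

We prove Theorem \ref{key}. Fix $R\geq1$ such that $\rho(\pi)\leq\rho$ for $|\pi|>R$. Corollary \ref{tb} applies to all these representations. The constants below do not depend on $n$ or $t$.

\subsection{The heavy orbits}
We prove \eqref{k1}. Fix $n$ and a level $a>0$ such that $S=\{x\in\Per_n:m_n(x)\geq a\}$ is non-empty. Put
$$M=\sum_{x\in S}m_n(x),\qquad W_S(\pi)=\sum_{x\in S}m_n(x)\chi_\pi(g_x),$$
and consider
$$A=\sum_\pi e^{-t\kappa_\pi}W(n,\pi)\overline{W_S(\pi)}=\sum_{x\in\Per_n,\ y\in S}m_n(x)m_n(y)K_t(g_x,g_y).$$
All terms on the right are positive. Keeping first those with $x\in S$, and then only the diagonal, Lemma \ref{pos} gives
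\begin{equation}\label{A}
A\geq\sum_\pi e^{-t\kappa_\pi}|W_S(\pi)|^2\geq c_1t^{-r/2}aM\qquad(0<t\leq1).
\end{equation}

By \eqref{trivial} and $|W_S(\pi)|\leq d_\pi M$, the representations with $|\pi|\leq R$ contribute at most $C_1M$ to $A$ in absolute value. Choose a constant $B$ larger than $2C_1/c_1$ and than all the weights $m_n(x)$, for all $n$. Take $t=(a/B)^{2/r}\leq1$. Then $A\geq2C_1M$, so the representations with $|\pi|>R$ contribute at least $A/2$. By Cauchy--Schwarz and the first inequality in \eqref{A},
$$\frac A2\leq A^{1/2}\Big(\sum_{|\pi|>R}e^{-t\kappa_\pi}|W(n,\pi)|^2\Big)^{1/2}.$$
Corollary \ref{tb} and \eqref{weyl} now give $A\leq C\rho^{2n}t^{-(d+2\delta)/2}$. With $s=(d+2\delta)/r$, we have shown that
$$a^s\sum_{m_n(x)\geq a}m_n(x)\leq C\rho^{2n}\qquad\text{for all }a>0 .$$
The weights $m_n(x)$ occupy $O(n)$ dyadic ranges. Summing over these ranges gives
$$\sum_{x\in\Per_n}m_n(x)^{1+s}\leq Cn\rho^{2n}.$$
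By \eqref{press}, this implies \eqref{k1}. \qed

\subsection{The neutral element}
We prove \eqref{k2}. Consider
$$J_n(t)=\sum_{x\in\Per_n}m_n(x)H_t(g_x)=\sum_\pi d_\pi e^{-t\kappa_\pi}W(n,\pi).$$
By Corollary \ref{tb} and \eqref{weyl}, the terms with $|\pi|>R$ contribute at most $C_2\rho^nt^{-(d+\delta)/2}$ in absolute value. Define $t_n\to0$ by
$$t_n^{(d+\delta)/2}=4C_2\rho^n .$$
That contribution is then at most $1/4$, both at $t=t_n$ and at $t=4t_n$.

The operators $\lt_\pi$ with $|\pi|\leq R$ have finitely many eigenvalues $\lambda$ of modulus one. Let $n\to\infty$ along a sequence on which $\lambda^n\to1$ for all of them. By \eqref{trace}, $W(n,\pi)$ then tends to a non-negative integer $N_\pi$ for each $|\pi|\leq R$. For the trivial representation $N_\pi\geq1$, by \eqref{press}. So for large $n$ in this sequence,
$$J_n(t_n)\geq\tfrac12,\qquad J_n(4t_n)\leq C .$$

Every periodic orbit carries an invariant measure, so $m_n(x)\geq\frac12e^{n\underline\varphi}$. Using \eqref{square} we get
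\begin{align*}
\tfrac12\leq J_n(t_n)&\leq Ct_n^{d/2}\sum_xm_n(x)H_{4t_n}(g_x)^2\\
&\leq2Ct_n^{d/2}e^{-n\underline\varphi}\sum_x\big(m_n(x)H_{4t_n}(g_x)\big)^2
\leq2Ct_n^{d/2}e^{-n\underline\varphi}J_n(4t_n)^2 .
\end{align*}
Thus $e^{n\underline\varphi}\leq C\rho^{nd/(d+\delta)}$ for infinitely many $n$. This is \eqref{k2}. \qed

\subsection{Values of the exponent}\label{values}
If $\varphi$ is not cohomologous to a constant, Remark (2) shows that Theorem \ref{main}(b) strictly improves \eqref{naud}.

Suppose now that $\varphi$ is cohomologous to a constant and $\G$ is non-abelian. Then $r>d_0$ and $d\geq3r-2d_0$. If $d_0\leq1$, we have $\gamma(\G)\geq\frac32>1+\frac1d$. If $d_0\geq2$, we have
$$\gamma(\G)\geq\frac12+\frac{r-d_0+1}{r}>\frac12+\frac1{d_0}.$$
So the improvement is again strict, by (a) and (b) respectively. For the measure of maximal entropy we obtain the following factors of $P(2\varphi)$.

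\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
Group & $\gamma(\G)$ in \eqref{naud} & Theorem \ref{main}(a)\\ \hline
$SU_2,\ SO_3$ & $\frac52$ & $\frac43$\\
$SU_n$ & $\frac{n^2+1}{2n-2}$ & $1+\frac1{n^2-1}$\\
$U_n\ (n\geq2)$ & $\frac n2+\frac1n$ & $1+\frac1{n^2}$\\
$SO_{2p+1}$ & $p+\frac12+\frac1p$ & $1+\frac1{p(2p+1)}$\\
$E_8$ & $\frac{125}8$ & $\frac{249}{248}$\\ \hline
\end{tabular}
\end{center}

The closing remark of \cite{N1} gives the value $1/2$ for $SU_2$ and $SO_3$. It rests on \cite[Proposition 5.1(3)]{N1}, which would allow only $O(|\pi|)$ eigenvalues of modulus one on $\mathrm{End}(V_\pi)$-valued functions. But for $\tau\equiv e$ there are $d_\pi^2\asymp|\pi|^2$ of them. Once the missing factor $d_\pi^2$ is restored, that computation returns $5/2$. We therefore regard the value $1/2$ as unproved there. The general bound \eqref{naud} is unaffected, since it follows from Theorem \ref{main}(b).

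\section{Proof for generic skew functions}

The loss in \S5 comes from the polynomial factor in Corollary \ref{tb}. It becomes negligible for traces of length $n$ much larger than $\log|\pi|$. We bound such traces from below by averaging over $\tau$.

For $x\in\Per_n$, let $O(x)$ be its orbit and write $x_i=T^ix$, with indices modulo $n$. Let $\partial$ be the set of endpoints of $I_1,\dots,I_k$, and let $L=\max|T'|$.

\subsection{Well spread orbits}

\begin{lem}\label{good}
There are $\alpha,B,c>0$ such that, for all large $n$, the $T$-invariant set $\mathcal G_n$ of points $x\in\Per_n$ with the two properties below satisfies $\sum_{x\in\mathcal G_n}m_n(x)^2\geq ce^{nP(2\varphi)}$.
\begin{enumerate}
\item[(i)] $|x_i-x_j|>n^{-B}$ for $i\neq j$, and $\dist(x_i,\partial)>n^{-B}$ for all $i$.
\item[(ii)] Every interval of length $s$ contains at most $1+Bns^\alpha$ of the $x_i$.
\end{enumerate}
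\end{lem}

\begin{proof}
Choose $x\in\Per_n$ at random, with probability proportional to $e^{2\varphi^{(n)}(x)}$. This law is $T$-invariant. By \eqref{press}, it suffices to show that (i) and (ii) hold with probability at least $1/2$.

Changing one letter of the itinerary changes $\varphi^{(n)}$ by a bounded amount. Hence there is $b<1$ such that, conditionally on any set of other letters, a given letter takes a given value with probability at most $b$.

Let $m\leq n/2$. Then $m$ consecutive letters take prescribed values with probability at most $b^m$. Also, for $i\neq j$, the itineraries of $x_i$ and $x_j$ agree for $m$ steps with probability at most $b^m$. Indeed, by invariance and symmetry we may assume $i=0$ and $1\leq j\leq n/2$. Reveal the first $j+m$ letters in order: each of the last $m$ is then prescribed by earlier ones.

The intervals $I_w$ with $w$ of length $m$ have size at least $L^{-m}$. So boundedly many of them come within $L^{-m}$ of $\partial$, and
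$$\mathbb P\big(\dist(x_i,\partial)\leq L^{-m}\big)\leq Cb^m .$$
Suppose that $|x_i-x_j|\leq L^{-2m}$ and that the itineraries first differ at a step $l<m$. Then $\dist(x_{i+l},\partial)\leq L^{-m}$. Hence $\mathbb P(|x_i-x_j|\leq L^{-2m})\leq C(m+1)b^m$. So there is $\alpha>0$ such that, for $i\neq j$ and $L^{-n}\leq s\leq1$,
$$\mathbb P\big(|x_i-x_j|\leq s\big)+\mathbb P\big(\dist(x_i,\partial)\leq s\big)\leq Cs^{4\alpha}.$$

A union bound shows that (i) holds with probability tending to one if $B>1/(2\alpha)$. Next apply Markov's inequality and sum over dyadic $s\in[L^{-n},1]$. For a large constant $B'$, with probability at least $3/4$, each such $s$ has at most $B'n^2s^{2\alpha}$ pairs $i\neq j$ with $|x_i-x_j|\leq s$. An interval containing $N$ points provides $N(N-1)$ pairs. This gives (ii) for $s\geq L^{-n}$, after increasing $B$. For smaller $s$, (ii) follows from (i).
\end{proof}

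\subsection{Separating two orbits}

\begin{lem}\label{poly}
For every $\varepsilon>0$ there is an integer $D$ such that the following holds for all large $n$. Let $x\in\mathcal G_n$ and $y\in\Per_n\setminus O(x)$. Then there are a point $\xi\in O(x)\setminus O(y)$ and a real polynomial $u$ of degree at most $Dn$ with
$$u(\xi)=1,\qquad u=0\ \text{ on }(O(x)\cup O(y))\setminus\{\xi\},\qquad\sup_I|u|\leq e^{\varepsilon n}.$$
\end{lem}

\begin{proof}
Put $s_0=n^{-B}/(L+2)$. Call $x_i$ \emph{matched} if some point of $O(y)$ lies within $s_0$ of it. In that case choose one such point and call it $y_i$. By (i), the chosen points are distinct.

Suppose that every $x_i$ is matched. Then the $y_i$ exhaust $O(y)$. By (i), $y_i$ and $x_i$ lie in the same branch interval, so $|Ty_i-x_{i+1}|\leq Ls_0$. If $Ty_i=y_j$, then $|x_j-x_{i+1}|\leq(L+1)s_0<n^{-B}$, which forces $j=i+1$. So $y_0$ and $x$ have the same itinerary and are equal. This contradicts $y\notin O(x)$.

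Hence the set $U$ of unmatched points is non-empty. The set $Y$ of points of $O(y)$ that were not chosen satisfies $\#Y\leq\#U$.

For $0<\nu\leq\frac12$, define $V(s)=\log(2/\max\{|s|,s_0\})$ if $|s|<2\nu$, and $V(s)=0$ otherwise. A dyadic decomposition and (ii) give
\begin{equation}\label{pot}
\sup_{z\in I}\sum_iV(z-x_i)\leq C\log^2n+Cn\nu^{\alpha/2}\leq\frac{\varepsilon n}4,
\end{equation}
if $\nu$ is small in terms of $\varepsilon$ and $n$ is large. Sum \eqref{pot} over $z\in Y$ and use $\#Y\leq\#U$. This yields a point $\xi\in U$ with
$$\sum_{z\in Y}V(z-\xi)\leq\frac{\varepsilon n}4 .$$

Let $S=(O(x)\cup O(y))\setminus\{\xi\}$. It has at most $2n$ points, all at distance more than $s_0$ from $\xi$. We claim that
\begin{equation}\label{near}
\sum_{\zeta\in S,\ |\zeta-\xi|<\nu}\log\frac1{|\zeta-\xi|}\leq\frac{3\varepsilon n}4 .
\end{equation}
The points of $Y$ contribute at most $\varepsilon n/4$, by the choice of $\xi$. So do the points of $O(x)$, by \eqref{pot}. Finally, a chosen point $y_i$ satisfies $|x_i-\xi|\leq2|y_i-\xi|$, so its term is at most $V(x_i-\xi)$. Another use of \eqref{pot} proves \eqref{near}.

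Take an integer $D'\geq4/(\varepsilon\nu^2)$ and set
$$u(z)=\big(1-(z-\xi)^2\big)^{D'n}\prod_{\zeta\in S}\frac{z-\zeta}{\xi-\zeta}.$$
Let $z\in I$ and $s=|z-\xi|$. A factor with $|\zeta-\xi|<\nu$ has modulus at most $1/|\zeta-\xi|$. The other factors have modulus at most $1+s/\nu$. Therefore
$$\log|u(z)|\leq\frac{3\varepsilon n}4+\frac{2ns}\nu-D'ns^2\leq\frac{3\varepsilon n}4+\frac n{D'\nu^2}\leq\varepsilon n .$$
The lemma holds with $D=2D'+2$.
\end{proof}

\subsection{Proof of Theorem \ref{keygen}}
Put
$$\rho=e^{\frac12P(2\varphi)-\epsilon},\qquad\varepsilon=\frac{\epsilon}{2(d+1)(d+2)},$$
and let $D$ be given by Lemma \ref{poly}. The Bernstein--Walsh inequality states that a polynomial $u$ satisfies $\|u\|_\eta\leq e^{C\sqrt\eta\,\deg u}\sup_I|u|$ for $\eta\leq1$, with an absolute constant $C$. Choose $\eta_0\leq1$ with $C\sqrt{\eta_0}D\leq\varepsilon$. For $\eta\leq\eta_0$, the polynomials of Lemma \ref{poly} then satisfy $\|u\|_\eta\leq e^{2\varepsilon n}$.

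For an integer $R$, let $\mathcal O_R$ be the set of $\sigma\in\B_\eta$ such that $\rho(\pi)>\rho$ for some $|\pi|>R$, the skew function being $\tau_0\exp\sigma$. The compact operator $\lt_\pi$ depends continuously on $\sigma$ in norm, so its spectral radius is continuous. Hence $\mathcal O_R$ is open. By Baire's theorem, it suffices to show that $\mathcal O_R$ is dense.

Suppose instead that a closed ball in $\B_\eta$, of centre $\sigma_0$ and radius $b>0$, misses $\mathcal O_R$. Lemma \ref{ext} and Corollary \ref{tb} give, uniformly on this ball,
\begin{equation}\label{up}
|W(n,\pi)|\leq Cd_\pi|\pi|\rho^n\qquad(|\pi|>R).
\end{equation}

\medskip\noindent\emph{A random skew function.}
Let $n$ be large. The real polynomials of degree at most $Dn$, with the norm $\|\cdot\|_\eta$, form a space of dimension $N=Dn+1$. Take an Auerbach basis $e_1,\dots,e_N$ of it, so that the basis vectors and the coordinate functionals all have norm one. Let $X_1,\dots,X_N$ be independent, with a fixed smooth density supported in the unit ball of $\LG$. Let $\Psi$ be their joint density. Then
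$$\sigma=\sigma_0+\frac bN\sum_{j=1}^Ne_jX_j$$
always lies in our ball. We claim that for $x\in\mathcal G_n$, $y\in\Per_n\setminus O(x)$ and every integer $p\geq1$,
\begin{equation}\label{off}
\Big|\E\,\chi_\pi(g_x)\overline{\chi_\pi(g_y)}\Big|\leq C_pd_\pi^2\Big(\frac{N^2e^{2\varepsilon n}}{|\pi|}\Big)^{2p},
\end{equation}
with $C_p$ independent of $n$, $x$, $y$ and $\pi$.

Take $\xi$ and $u=\sum u_je_j$ from Lemma \ref{poly}. Then $|u_j|\leq e^{2\varepsilon n}$. For $Y\in\LG$, the translation $X_j\mapsto X_j+(N/b)u_jY$ replaces $\sigma$ by $\sigma+uY$. It adds $Y$ to $Z:=\sigma(\xi)$, and it does not change $\sigma$ at any other point of the two orbits. By (i), the point $\xi$ occurs exactly once in the product $g_x$. It does not occur in $g_y$. So we may write
$$\chi_\pi(g_x)\overline{\chi_\pi(g_y)}=\Tr\big(\pi(\exp Z)\,\Xi\big),$$
where the matrix $\Xi$ is invariant under these translations and $\|\Xi\|\leq d_\pi$.

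Let $\Delta$ be the positive Laplacian of $\G$ in exponential coordinates. Its coefficients are smooth on $\{|Z|<2a_0\}$, and
$$\pi(\exp Z)=|\pi|^{-2p}(1+\Delta)^p\,\pi(\exp Z).$$
Derivatives in $Z$ can be realized as derivatives along the above translations, which annihilate $\Xi$. Insert this identity in the expectation and integrate by parts. The derivatives fall on the coefficients of $(1+\Delta)^p$, whose derivatives are bounded for $|Z|\leq a_0$, and on $\Psi$. A derivative of $\Psi$ of order at most $2p$ along the translations has $L^1$ norm at most $C_p(N^2e^{2\varepsilon n})^{2p}$. This proves \eqref{off}.

\medskip\noindent\emph{The diagonal terms.}
Put $Q=e^{3\varepsilon n}$, which exceeds $R$ for large $n$. Fix $p$ with $p\varepsilon>|\log\rho|$. For $|\pi|>Q$, the right side of \eqref{off} is then at most $Cd_\pi^2\rho^{2n}$.

Write $W(n,\pi)=W_1+W_2$, where $W_1$ is the sum over $\mathcal G_n$. Then
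$$|W(n,\pi)|^2\geq|W_1|^2+2\Re(W_1\overline{W_2}).$$
Each term on the right involves a pair $(x,y)$ with $x\in\mathcal G_n$. If $y\in O(x)$, then $y\in\mathcal G_n$ and $g_y$ is conjugate to $g_x$, so the term is non-negative. The other pairs are controlled by \eqref{off}, and $\sum_xm_n(x)\leq C$. Together with \eqref{up}, this gives
$$\sum_{x\in\mathcal G_n}m_n(x)^2\,\E|\chi_\pi(g_x)|^2\leq Cd_\pi^2|\pi|^2\rho^{2n}\qquad(|\pi|>Q).$$

Multiply by $e^{-t\kappa_\pi}$ with $t=Q^{-2(d+1)}$, and sum over $|\pi|>Q$. By Lemma \ref{pos} and \eqref{weyl}, for every $a\in\G$ and all large $n$,
$$\sum_{|\pi|>Q}e^{-t\kappa_\pi}|\chi_\pi(a)|^2\geq c_1Q^{d+1}-CQ^d\geq1 .$$
Lemma \ref{good} and \eqref{weyl} now yield
$$ce^{nP(2\varphi)}\leq C\rho^{2n}t^{-(d+2)/2}=C\rho^{2n}e^{3(d+1)(d+2)\varepsilon n}=Ce^{n(P(2\varphi)-\epsilon/2)} .$$
This is false for large $n$. Hence every $\mathcal O_R$ is dense, and $\rho_\infty\geq\rho$ on the dense $G_\delta$ set $\bigcap_R\mathcal O_R$. \qed

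\end{document}
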